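\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\def\Am{{\mathrm{Am}}}
\def\Sh{{\mathrm{Sh}}}
\def\fD{{\mathfrak D}}
\def\fS{{\mathfrak S}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\rH{{\mathrm H}}
\def\sW{{\mathsf W}}
\def\Pic{\mathrm{Pic}}
\def\Div{\mathrm{Div}}
\def\Br{\mathrm{Br}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\Ker{\mathrm{Ker}}
\def\GL{\mathsf{GL}}
\def\SL{\mathsf{SL}}
\def\PGL{\mathsf{PGL}}
\def\diag{\mathrm{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[The third Amitsur group]{Cyclic subgroups and the third Amitsur group}
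\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without tables of actions or machine computation, of the classification by Tschinkel and Zhang of actions with nontrivial third Amitsur group on del Pezzo surfaces and Kummer quartic double solids. We also correct one entry of their list.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Let $G$ be a finite group of automorphisms of a smooth projective rational variety $X$, over an algebraically closed field $k$ of characteristic zero. One calls $X$ {\em projectively $G$-unirational} if it is equivariantly dominated by $\bP(V)$, for some projective representation $V$ of $G$. Condition {\bf (A)} asks that every abelian subgroup of $G$ fix a point of $X$. The {\em third Amitsur group} $\Am^3(X,G)$ is the image of the differential
$$
\delta_3\colon \rH^1(G,\Pic(X))\to \rH^3(G,k^\times)
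$$
of the Leray spectral sequence. It obstructs projective $G$-unirationality, and can be nontrivial even under Condition {\bf (A)}.

Tschinkel and Zhang classified the actions with this obstruction on del Pezzo surfaces and, assuming Condition {\bf (A)}, on two Kummer quartic double solids \cite[Theorems 3 and 4]{TZ}. For surfaces, they go through refinements of the lists of actions in \cite{DI}, computing $\rH^1(G,\Pic(X))$ and, by the methods of \cite{KT} and \cite{PZ}, the Brauer group of the stack $[X/G]$. For threefolds, they search through all subgroups of $\Aut(X)$ by computer, and evaluate $\delta_3$ on a presentation of the Picard group with 48 generators. Amitsur groups of all degrees have since been studied in \cite{STZ}, but we know of no other proof of the classification.

Here we obtain both classifications by hand (Theorems~\ref{theo:dp} and \ref{thm:kummer}), without computing any of these Brauer groups or first cohomology groups. There are two ingredients:
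\begin{itemize}
\item A class in $\Am^3(X,G)$ vanishes on all cyclic subgroups. For $G\subset\GL_2(k)$, such a class is a multiple of the second Chern class. This excludes most groups regardless of how they act.
\item Conversely, on the surfaces that remain, every class that vanishes on the stabilizers of points lies in $\Am^3(X,G)$. On the threefold, a nontrivial class comes from writing the Kummer quartic as a sum of three squares.
\end{itemize}

One assertion of \cite[Theorem 3]{TZ}, as stated in the arXiv version, is false: the group $\fD_4\rtimes C_2$ of Case 2(c) has {\em trivial} $\Am^3$. We prove this, and show that the list is complete without that case. All other assertions of the two theorems are proved as stated, including the failure of projective unirationality in Case 2(c).

The reduction to $p$-groups and the use of restriction to subgroups with fixed points are taken from \cite{TZ}. Comparing the equivariant cohomology of a manifold with that of its singular set is a standard technique for transformation groups, see \cite{Ed} and \cite{HP} in dimension four. Other sources are indicated where they are used.

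\section{Cohomological obstructions}
\label{sect:coho}

Our statements are insensitive to extensions of algebraically closed fields, so we take $k=\bC$ and write $i=\zeta_4$. Cohomology has integral coefficients unless stated otherwise, and we identify $\rH^3(G,k^\times)$ with $\rH^4(G)$. The dihedral group of order 8 is denoted by $\fD_4$, and $C_2^2$ counts as dihedral.

The map $\delta_3$ commutes with equivariant pullback and with restriction to subgroups. This has the following standard consequences.
\begin{itemize}
\item If $X^G\neq\emptyset$, then $\Am^3(X,G)=0$.
\item If $\Am^3(X,G)\ne0$, then the same holds for some Sylow subgroup.
\item If $X$ is projectively $G$-unirational, then $\Am^3(X,H)=0$ for all $H\subseteq G$. Indeed, there is an equivariant morphism $Y\to X$, where $Y$ is obtained from $\bP(V)$ by blowups in smooth invariant centers. As $\Pic(Y)$ is a permutation module, $\rH^1(H,\Pic(Y))=0$.
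\end{itemize}
Cyclic groups have fixed points on $X$, by the holomorphic Lefschetz formula. Hence
\begin{equation}\label{eqn:sh}
\Am^3(X,G)\subseteq \Sh(G):=\Ker\Big(\rH^4(G)\to\prod_{g\in G}\rH^4(\langle g\rangle)\Big).
\end{equation}
Note that restriction maps $\Sh(G)$ to $\Sh(H)$, for $H\subseteq G$.

\subsection*{Vanishing}

\begin{lemm}\label{lemm:gl2}
Let $G\subset\GL_2(k)$ be finite. Suppose that $|G|=|I|\cdot|F|$, where the subgroup $I$ fixes a nonzero vector and the subgroup $F$ acts freely on $k^2\setminus 0$. Then $\Sh(G)\to\Sh(F)$ is injective.
\end{lemm}

\begin{proof}
We may assume that $G$ preserves the unit sphere $S^3$. The set $\Sigma\subset S^3$ of points with nontrivial stabilizer is a disjoint union of circles, along each of which the stabilizer $G_x$ is constant and cyclic. The restrictions
$$
\rH^4_G(S^3)\to \rH^4_G(\Sigma)\to\prod_{x\in\Sigma}\rH^4(G_x)
$$
are injective. For the first, note that $\rH^4_G(S^3,\Sigma)=\rH^4(S^3/G,\Sigma/G)=0$. For the second, each component of the Borel construction of $\Sigma$ fibers over a circle with fiber $BG_x$, and $\rH^3(G_x)=0$. Thus $\Sh(G)$ maps to zero in $\rH^4_G(S^3)$. By the Gysin sequence
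$$
\rH^3_G(S^3)\to\bZ\stackrel{c}{\longrightarrow}\rH^4(G)\to\rH^4_G(S^3),
$$
it consists of multiples of $c=c_2(k^2)$.

Since $c|_I=0$, transfer shows that $c$ is killed by $[G:I]=|F|$. On the other hand, $S^3\to S^3/F$ is a covering of degree $|F|$, so the Gysin sequence for $F$ shows that $\rH^4(F)$ is cyclic of order $|F|$, generated by $c|_F$. Therefore, restriction to $F$ is injective on the multiples of $c$.
\end{proof}

\begin{lemm}\label{lemm:split}
A central extension of a dihedral $2$-group $D$ by $\langle\tau\rangle\simeq C_2$ splits if $\tau$ is not a square in it.
\end{lemm}

\begin{proof}
Two involutions generating $D$ lift to involutions $s,t$. The element $(st)^{|D|/2}$ lies in $\langle\tau\rangle$ and is a square, so it is trivial.
\end{proof}

The following groups appear in both classifications. Let $W\subset\GL_2(k)$ be the group of monomial matrices with nonzero entries in $\mu_4$, of order 32, and put
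$$
\sigma=\mat0110,\quad J=\mat01{-1}0,\quad b=\mat i00{-i},\quad r=\mat01i0.
$$
Then $W$ contains the quaternion group
$$
Q=W\cap\SL_2(k)=\{\pm1,\pm b,\pm J,\pm i\sigma\}\simeq\mathrm Q_8.
$$
As $W$ is generated by two elements, it has just three subgroups of index~2: the diagonal subgroup,
$$
P=\mu_4\cdot Q=\{M\in W:\det M=\pm1\},\quad\text{and}\quad P'=\langle r,\diag(1,-1)\rangle.
$$

\begin{prop}\label{prop:van}
The restriction $\Sh(P)\to\Sh(Q)$ is injective. One has $\Sh(G)=0$ when $G$ is
\begin{enumerate}
\item abelian of rank at most $2$, dihedral, $W$, or $P'$;
\item a subgroup of $C_2\times D$, for a dihedral $2$-group $D$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion and (1) follow from Lemma~\ref{lemm:gl2}, with the following choices; $F$ is cyclic except in the first row.
$$
\begin{array}{c|c|c}
G&I&F\\\hline
P&1\times\mu_2&Q\\
\mu_m\times\mu_n,\ m\mid n&1\times\mu_n&\text{the scalars }\mu_m\\
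\text{dihedral}&\langle\text{a reflection}\rangle&\text{the rotations}\\
W&1\times\mu_4&\langle r\rangle\\
P'&1\times\mu_2&\langle r\rangle
\end{array}
$$
A group in (2) either occurs in (1) or is itself the product of $C_2$ and a dihedral $2$-group, so let $G=C_2\times D$. The cochain complex of $C_2$ is quasi-isomorphic to $\bZ\oplus\bigoplus_{j\ge1}(\bZ/2)[-2j]$. The K\"unneth formula thus gives
$$
\rH^4(C_2\times D)=\rH^4(D)\oplus\rH^2(D,\bZ/2)\oplus\bZ/2,
$$
compatibly with restriction to subgroups of $D$. By (1), a class in $\Sh(G)$ vanishes on $D$, and on $C_2\times D'$ whenever $|D'|\le2$. So it lies in the middle summand, where it defines an extension of $D$ that splits over all subgroups of order 2. It is zero by Lemma~\ref{lemm:split}.
\end{proof}

\begin{exam}\label{exam:q8}
We have seen that $c$ generates $\rH^4(Q)\simeq\bZ/8$. Hence $0\ne4c\in\Sh(Q)$. For distinct nontrivial characters $\varphi,\psi$ of $Q$, with first Chern classes $x,y$, there is the classical relation \cite{At}
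$$
xy=4c.
$$
Indeed, $\mathrm{Sym}^2(k^2)=\varphi\oplus\psi\oplus\varphi\psi$ has second Chern class $4c=xy+x^2+y^2$. Automorphisms of $Q$ fix the generator $c$, and one of them exchanges $x$ and $y$. Thus $x^2+y^2=2x^2=0$.
\end{exam}

\subsection*{Nonvanishing}

For an irreducible curve $C$ on a surface $X$, let $I_C\subseteq G$ be the cyclic group of elements fixing $C$ pointwise.

\begin{prop}\label{prop:surf}
Let $X$ be a smooth projective rational surface and $G\subseteq\Aut(X)$ a finite group. Suppose that there is an irreducible ample curve $E$ such that $|I_C|$ divides $|I_E|$, for all $C$. Then
$$
\Am^3(X,G)=\Ker\Big(\rH^4(G)\to\prod_{x\in X}\rH^4(G_x)\Big).
$$
\end{prop}

\begin{proof}
We use the analytic topology. Since $\rH^3(X)=0$ and $\rH^q(X,\cO)=0$ for $q>0$, the exponential sequence gives $\rH^2(X,\cO^\times)=0$ and $\rH^3_G(X,\cO^\times)=\rH^4_G(X)$. The Leray spectral sequence for $\cO^\times$ then shows that $\Am^3(X,G)$ is the kernel of $\rH^4(G)\to\rH^4_G(X)$. It suffices to prove that a torsion class $\alpha\in\rH^4_G(X)$ that vanishes on every orbit is zero.

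Each orbit has a cycle class $[Gx]\in\rH^4_G(X)$. It has infinite order, since its degree in $\rH^4(X)$ is positive. For $x\in C$, the class
$$
\gamma_C=[G_x:I_C]\cdot[Gx]
$$
is the transfer of $[x]\in\rH^4_{I_C}(X)$, so it does not depend on $x\in C$. Likewise, $\gamma=|G_x|\cdot[Gx]$ does not depend on $x\in X$. Taking $x\in C\cap E$, we see that $\gamma$ and all $\gamma_C$ are integer multiples of $\gamma_E$. We will be done once we show that $\alpha$ is a combination of these classes.

Let $\Sigma\subset X$ be the locus with nontrivial stabilizers. Choose a finite invariant set $S\subseteq\Sigma$ such that $\Sigma\setminus S$ is a disjoint union of smooth affine curves $C^\circ\subset C$, with stabilizer $I_C$ at every point. Then $\alpha$ lifts to the middle term of the exact sequence
$$
\rH^4_G(X,\Sigma)\to\rH^4_G(X,S)\to\rH^4_G(\Sigma,S).
$$
The left term is $\rH^4_c((X\setminus\Sigma)/G)=\bZ$, generated by the class of a free orbit. For the right term, let $G_C$ be the stabilizer of $C$. It centralizes $I_C$, which acts on the normal bundle by a faithful character. The Borel construction of $C^\circ$ fibers over $C^\circ/G_C$ with fiber $BI_C$. As $\rH^0_c(C^\circ/G_C)=\rH^3(I_C)=0$, we obtain
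$$
\rH^4_G(\Sigma,S)=\bigoplus_{C\bmod G}\rH^2_c(C^\circ/G_C)\otimes\rH^2(I_C).
$$
The class of the orbit of a point of $C^\circ$ restricts to the class of a point times $c_1$ of the normal character, which generates the summand of $C$. Thus $\rH^4_G(X,S)$ is generated by classes mapping to $\gamma$ and the $\gamma_C$.
\end{proof}

The second criterion adapts to semi-invariant functions the classical construction of cyclic algebras from functions whose divisor is a norm, as in \cite{Ma}.

\begin{prop}\label{prop:norm}
Let $\varphi,\psi\colon G\to\{\pm1\}$ be characters, and let $f\in k(X)^\times$ be semi-invariant with character $\psi$. Suppose that $\varphi$ is trivial on the stabilizer of every prime divisor along which $f$ has odd order. Then $c_1(\varphi)c_1(\psi)\in\Am^3(X,G)$.
\end{prop}

\begin{proof}
Up to sign, $\delta_3$ is the composition of the two connecting maps of
$$
1\to k^\times\to k(X)^\times\to\Div(X)\to\Pic(X)\to0,
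$$
see, e.g., \cite[Theorem 2.1]{STZ}. Put $\theta=f\cup c_1(\varphi)\in\rH^2(G,k(X)^\times/k^\times)$. By Shapiro's lemma, $\rH^2(G,\Div(X))=\bigoplus_{D}\Hom(G_D,k^\times)$, summed over the orbits of prime divisors. The image of $\theta$ has components $(\varphi|_{G_D})^{\mathrm{ord}_D(f)}$, which are trivial. So $\theta$ comes from $\rH^1(G,\Pic(X))$, and its boundary in $\rH^3(G,k^\times)$ is $\psi\cup c_1(\varphi)$.
\end{proof}

\section{Del Pezzo surfaces}
\label{sect:dp}

Let $X$ be a del Pezzo surface of degree $d$, and $H\subseteq\Aut(X)$ a $p$-group with $\Am^3(X,H)\neq0$. Then
$$
X^H=\emptyset,\quad \Sh(H)\ne0,\quad \rH^1(H,\Pic(X))\ne0.
$$
We note the following:
\begin{itemize}
\item $d\ne1$, as the base point of $|-K_X|$ would be fixed;
\item $d\le6$, as otherwise $\Pic(X)$ is a permutation module;
\item $p$ divides the Euler characteristic $12-d$, as $X^H=\emptyset$.
\end{itemize}
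For $d=6,\ldots,2$, the lattice $R=K_X^\perp\subset\Pic(X)$ is the root lattice of type $\mathsf A_2\times\mathsf A_1$, $\mathsf A_4$, $\mathsf D_5$, $\mathsf E_6$, $\mathsf E_7$, respectively. Automorphisms act through the Weyl group $\sW(R)$, faithfully if $d\le5$ \cite[Section 6]{DI}.

The next lemma is a weak form of results of Manin \cite{Ma} and Swinnerton-Dyer \cite{SD}. We deduce it from the standard description of stabilizers in an affine Weyl group \cite[V.3 and VI.2]{Bo}.

\begin{lemm}\label{lemm:alcove}
If $d\ge3$, then, up to conjugation in $\sW(R)$, either
\begin{itemize}
\item $d=4$ and $H\subseteq\sW(\mathsf A_1^2\times\mathsf A_3)=C_2^2\times\fS_4$, or
\item $d=3$ and $H$ lies in $\sW(\mathsf A_2^3)=\fS_3^3$ or in $\sW(\mathsf A_1\times\mathsf A_5)=C_2\times\fS_6$.
\end{itemize}
\end{lemm}

\begin{proof}
Since $\Pic(X)/R=\bZ$, a nonzero class in $\rH^1(H,\Pic(X))$ is represented by a cocycle with values in $R$. Write it as $g\mapsto gv-v$, with $v\in R\otimes\bR$. The maps $x\mapsto g(x-v)+v$ lie in the affine Weyl group $R\rtimes\sW(R)$ and fix $v$. Choose a closed alcove containing $v$. The stabilizer of $v$ is generated by the reflections in its walls through $v$, so it fixes a vertex. Replacing $v$ by this vertex does not change the cocycle.

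As $\Pic(X)$ is unimodular, it projects orthogonally onto the weight lattice $R^\vee$. If $v$ were the projection of $D\in\Pic(X)$, the cocycle would be the coboundary $gD-D$. Thus $v\notin R^\vee$, and $v$ corresponds to a node of the extended Dynkin diagram with coefficient greater than 1 in the highest root. The stabilizer of $v$ is the Weyl group of the diagram obtained by deleting that node. There are no such nodes in type $\mathsf A$, and those of $\mathsf D_5$ and $\mathsf E_6$ give the listed groups.
\end{proof}

\subsection*{Del Pezzo surfaces of degree 4}
Here $p=2$. The quotient $\fS_5$ of $\sW(\mathsf D_5)$ permutes the five singular members of the pencil of quadrics through $X\subset\bP^4$. A reflection acts on them as a transposition. It is not induced by an automorphism of $X$, since an automorphism of the pencil with three fixed points is trivial. Dividing $C_2^2\times\fS_4$ by a reflection in the first factor, we embed $H$ into $C_2\times\fS_4$, and hence into $C_2\times\fD_4$. This contradicts Proposition~\ref{prop:van}, so $d\ne4$.

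\subsection*{Cubic surfaces}
Here $p=3$. By Lemma~\ref{lemm:alcove}, $H$ is elementary abelian of rank at most 3, and by Proposition~\ref{prop:van} the rank is 3. Diagonalizing the action on $\rH^0(X,-K_X)$, we identify $H$ with the 3-torsion of the diagonal torus in $\PGL_4$. Two distinct cubic monomials have the same character only if both are cubes. After scaling the coordinates, $X$ is the Fermat cubic. This is Case 1 of Theorem~\ref{theo:dp} below.

\subsection*{Del Pezzo surfaces of degree 2}
The Sylow 5-subgroups of $\sW(\mathsf E_7)$ are cyclic, so $p=2$. Write $X$ as $w^2=f(x_1,x_2,x_3)$, and let $\tau$ be the covering involution. The 3-dimensional representation $\rH^0(X,-K_X)$ of $H$ has a 1-dimensional summand. In suitable coordinates, all elements of $H$ therefore have the form
$$
(\chi;M)\colon(w,x_1,x_2,x_3)\mapsto(\chi w,M(x_1,x_2),x_3).
$$
The matrices $M$ form a group $\bar H\subset\GL_2(k)$. Since $X^H=\emptyset$, there are two points over $[0:0:1]$, and we may assume that $x_3^4$ has coefficient 1 in $f$. Then $f$ is $\bar H$-invariant and $\chi=\pm1$. Either $H=\langle\tau\rangle\times\bar H$, or $H$ is the graph of a nontrivial character $\chi$ of $\bar H$.

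\medskip
{\em Suppose first that $\tau\in H$ and that $\bar H$ contains a subgroup $A\simeq C_2\times C_4$.}
Diagonalize $A$. As a subgroup of $\PGL_3$, it contains all sign changes, and an element whose square is $\diag(1,1,-1)$, after renumbering the coordinates. So $A$ consists of the classes of $\diag(\pm1,\pm1,\lambda)$, $\lambda\in\mu_4$. Since $f$ involves a fourth power, it is invariant under these matrices, and hence is a combination of $x_1^4,x_2^4,x_3^4,x_1^2x_2^2$. By smoothness, we can scale the coordinates so that
\begin{equation}\label{eqn:dp2}
X=\{w^2=x_1^4+x_2^4+x_3^4+ax_1^2x_2^2\},\quad a^2\ne4.
\end{equation}
The preimage of $A$ in $H$ is the group of Case 2(b).

\medskip
{\em Suppose now that this is not so.}
Then $\bar H$ is neither abelian nor dihedral: otherwise $H$ would be abelian of rank at most 2, or contained in the product of $C_2$ and a dihedral $2$-group, contrary to Proposition~\ref{prop:van}. Thus $\bar H$ acts irreducibly on $k^2$. Its center consists of scalars, so $-1\in\bar H$, and
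$$
f=x_3^4+x_3^2f_2(x_1,x_2)+f_4(x_1,x_2).
$$
If $f_2\ne0$, it is nondegenerate by irreducibility, and $\bar H\subset\mathsf O_2$ is dihedral. Hence $f_2=0$. Then $f_4$ has distinct roots, and $X$ can be written as in \eqref{eqn:dp2}.

The stabilizer of $f_4$ in $\GL_2(k)$ contains $P$, and its quotient by the scalars $\mu_4$ embeds into $\fS_4$. Either $P$ is a Sylow 2-subgroup of this stabilizer, or some element permutes the four roots cyclically. In the latter case we can choose coordinates with $a=0$, and $W$ is a Sylow 2-subgroup. So we may assume that $\bar H\subseteq W$. If $|\bar H|=8$, then $\bar H$ is a quaternion group and lies in $\SL_2(k)$. Therefore,
$$
\bar H=Q,\ P,\ P',\ \text{or}\ W.
$$
The last three groups contain $\langle\diag(1,-1),i\rangle\simeq C_2\times C_4$, so for them $H\simeq\bar H$. Proposition~\ref{prop:van} excludes $P'$ and $W$. For $P$, it shows that the subgroup of $H$ lying over $Q$ has nontrivial $\Am^3$, and thus no fixed point, so that $\chi|_Q\ne1$.

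Consequently, $H$ contains the graph of a nontrivial character of $Q$. The normalizer of $Q$ in $\GL_2(k)$ permutes these three characters transitively. It preserves the space of $Q$-invariant quartics, which is spanned by $x_1^4+x_2^4$ and $x_1^2x_2^2$. A change of the coordinates $x_1,x_2$ thus leads to Case 2(a).

\medskip
We can now state the classification.

\begin{theo}\label{theo:dp}
Consider the following actions.
\begin{enumerate}
\item[1.] $X=\{x_1^3+x_2^3+x_3^3+x_4^3=0\}$, with $H=C_3^3$ acting by multiplication of the coordinates by cube roots of unity.
\item[2.] $X$ is a surface \eqref{eqn:dp2}, with coordinates $(w,x_1,x_2,x_3)$, and $H$ is
\begin{enumerate}
\item[(a)] $\mathrm Q_8$, with generators
$$
(w,x_1,x_2,x_3)\mapsto(w,-x_2,x_1,x_3),\quad\diag(-1,i,-i,1);
$$
\item[(b)] $C_2^2\times C_4$, with generators
$$
\diag(-1,1,1,1),\quad\diag(1,-i,i,1),\quad\diag(1,-1,1,1);
$$
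\item[(c)] $\fD_4\rtimes C_2$, with generators
\begin{gather*}
(w,x_1,x_2,x_3)\mapsto(-w,x_2,x_1,x_3),\\
\diag(-1,-1,1,-1),\quad\diag(1,-i,i,1).
\end{gather*}
\end{enumerate}
\end{enumerate}
If a finite group $G$ of automorphisms of a del Pezzo surface $X$ has a subgroup with nontrivial $\Am^3$, then, up to isomorphism, $X$ is as in Case {\rm 1, 2(a)}, or {\rm 2(b)}, and $G$ contains the corresponding $H$. In these three cases $\Am^3(X,H)\ne0$. In Case {\rm 2(c)}, $\Am^3$ vanishes for all subgroups of $H$.

In all four cases, $X$ is not projectively $G$-unirational for any $G\supseteq H$. Condition {\bf (A)} holds for $H$ in Case {\rm 2(a)} and fails in the other cases.
\end{theo}

\begin{proof}
The first assertion follows from the analysis above, applied to a Sylow subgroup. We turn to the four actions, recalling that $\Am^3(X,H)\ne0$ excludes projective unirationality. Put $E=X\cap\{x_3=0\}$, an ample smooth curve of genus 1.

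\medskip\noindent
Cases 1 and 2(b): The group $H$ is abelian of rank 3. Each stabilizer $H_x$ acts faithfully on the tangent plane, so it has rank at most 2. Thus Condition {\bf (A)} fails, and $\Sh(H_x)=0$. Moreover, $|I_E|$ equals the exponent of $H$. By \eqref{eqn:sh} and Proposition~\ref{prop:surf}, $\Am^3(X,H)=\Sh(H)$.

Write $H=C_p\times C_p\times C_n$, with $(p,n)=(3,3)$ or $(2,4)$, and let $u_1,u_2,u_3\in\rH^1(H,\bZ/p)$ be the coordinates modulo $p$. Let $\alpha\in\rH^3(H,k^\times)$ be the image of $u_1u_2u_3$ under $\bZ/p\hookrightarrow k^\times$. Its pullback along $\bZ^3\to H$ is a primitive $p$-th root of unity in $\rH^3(\bZ^3,k^\times)=k^\times$, so $\alpha\ne0$. On a cyclic group of order 3 or 4, all products of two classes in $\rH^1(-,\bZ/p)$ vanish. On a subgroup of order 2, the class $u_3$ vanishes. Hence $\alpha\in\Sh(H)$.

\medskip\noindent
Case 2(a): Abelian subgroups of $H$ are cyclic, so Condition {\bf (A)} holds. The only fixed point in $\bP^2$ is $[0:0:1]$, and $H$ exchanges the two points above it. So all stabilizers are proper subgroups, hence cyclic. The unique involution in $H$ fixes only $E$ and these two points, so $I_C=1$ for $C\ne E$. By Proposition~\ref{prop:surf} and Example~\ref{exam:q8}, $\Am^3(X,H)=\Sh(H)\ne0$.

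\medskip\noindent
Case 2(c): The second generator equals $\diag(-1,1,-1,1)$ on $\bP(2,1,1,1)$. Thus
$$
H=\{(\det M;M):M\in P\}\simeq P.
$$
The subgroup $Q$ fixes $[1:0:0:1]$. By Proposition~\ref{prop:van}, $\Am^3(X,H)$ injects into $\Am^3(X,Q)=0$. The proper subgroups other than $Q$ are dihedral or abelian of rank at most 2, so their $\Am^3$ vanishes as well.

The central element $\rho=(-1;i)$ acts as $\diag(1,1,1,-i)$, with fixed locus $E$. An element $q\in Q$ of order 4 acts nontrivially on $E$ and preserves the form $(x_1dx_2-x_2dx_1)/w$, so it is a nontrivial translation. Hence the abelian group $\langle\rho,q\rangle$ has no fixed point, and Condition {\bf (A)} fails.

Finally, suppose that there is an $H$-equivariant map $\bP(V)\dashrightarrow X$. The commutator of lifts of $\rho$ and $g$ to $\GL(V)$ is a scalar, and defines a character of $g\in Q$. Its kernel contains an element $q$ of order 4. The lifts of $\rho$ and $q$ have a common eigenvector, so $\langle\rho,q\rangle$ fixes a point of $\bP(V)$. But if a finite abelian group fixes a smooth point of the source of an equivariant rational map to a proper variety, then it fixes a point of the target \cite[Proposition A.2]{RY}. This is a contradiction.
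\end{proof}

\begin{rema}
The computation for Case 2(c) in \cite{TZ} takes the generic stabilizer of $E$ to be $C_2$, whereas it is $\langle\rho\rangle\simeq C_4$. With this change, it gives $\Br([X/H])=(\bZ/4)^2$ instead of $(\bZ/2)^2$, and the count of orders made there also yields $\Am^3(X,H)=0$.

The nonvanishing in Case 1 is due to Kresch and Tschinkel, see \cite{KT} and \cite{TZ}. An arithmetic analog was found earlier by Uematsu \cite{Ue}.
\end{rema}

\section{Quartic double solids}
\label{sect:solids}

Let $X_1$ and $X_2$ be the double covers of $\bP^3$ branched in the Kummer quartics of the curves $y^2=x(x^4-1)$ and $y^2=x^5+1$, respectively, and let $\tau$ be the covering involution. We use the following facts from \cite{Ch}:
\begin{itemize}
\item $\Aut(X_1)/\langle\tau\rangle\simeq C_2^4\rtimes\fS_4$, and
$$
X_1=\{w^2=x_1^4+x_2^4+x_3^4+x_4^4-4ix_1x_2x_3x_4\}\subset\bP(2,1,1,1,1).
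$$
\item $\Aut(X_2)/\langle\tau\rangle\simeq C_2^4\rtimes C_5$, where $C_2^4$ is generated by matrices that preserve the quartic form and commute up to sign.
\end{itemize}

Let $N\subset\GL_4(k)$ be the group of monomial matrices whose nonzero entries lie in $\mu_4$ and have product 1. It acts on $X_1$, leaving $w$ unchanged. The kernel is $\{\pm1\}$, and the scalar $i$ acts as $\tau$. Comparing orders, we get
$$
\Aut(X_1)=N/\{\pm1\}.
$$
We write $(M_1,M_2)$ for the class of a block diagonal matrix in $N$, with $M_1,M_2\in W$, and put $z=(1,-1)$. Each block is diagonal or antidiagonal; call this its {\em shape}. The condition on the entries says that
\begin{equation}\label{eqn:shape}
\det M_1\cdot\det M_2=
\begin{cases}
\phantom{-}1&\text{if the shapes agree},\\
-1&\text{if they differ}.
\end{cases}
\end{equation}

Let $H_1\simeq\mathrm Q_8$ be generated by
\begin{equation}\label{eqn:H1}
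\begin{aligned}
(w,x_1,x_2,x_3,x_4)&\mapsto(w,x_2,x_1,-ix_3,ix_4),\\
(w,x_1,x_2,x_3,x_4)&\mapsto(-w,-x_1,x_2,ix_3,ix_4),
\end{aligned}
\end{equation}
and $H_2\simeq\mathrm Q_8$ by
\begin{equation}\label{eqn:H2}
\begin{aligned}
(w,x_1,x_2,x_3,x_4)&\mapsto(-w,x_2,x_1,ix_3,-ix_4),\\
(w,x_1,x_2,x_3,x_4)&\mapsto(-w,x_2,-x_1,-x_3,x_4).
\end{aligned}
\end{equation}
Both groups have center $\langle z\rangle$, so the signs of the blocks are immaterial, and
$$
H_1=\langle(b,1),(\sigma,b)\rangle,\quad H_2=\langle(i\sigma,ib),(iJ,b)\rangle.
$$

\begin{theo}\label{thm:kummer}
Let $X$ be $X_1$ or $X_2$, and let $\tilde X$ be the blowup of its $16$ nodes. Suppose that $G\subseteq\Aut(X)$ satisfies Condition {\bf (A)} on $\tilde X$. Then $\Am^3(\tilde X,H)\ne0$ for some $H\subseteq G$ if and only if $X=X_1$ and $G$ contains a conjugate of $H_1$ or $H_2$.
\end{theo}

\begin{proof}
The Sylow subgroups of $\Aut(X_2)$ are abelian, so Condition {\bf (A)} forces all $\Am^3(\tilde X_2,H)$ to vanish. Let $X=X_1$. At a node, $x_j^4=ix_1x_2x_3x_4$ for all $j$, so no $x_j$ vanishes. In particular, there are no nodes on the genus 1 curves
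$$
E_1=X\cap\{x_3=x_4=0\},\quad E_2=X\cap\{x_1=x_2=0\},
$$
which lie over the fixed locus of $z$ in $\bP^3$.

\medskip\noindent
{\em Step 1: The groups $H_1$ and $H_2$ have nontrivial $\Am^3$.}
For $\epsilon=\pm1$, the equation of $X$ can be written as $w^2=A^2+B_1^2+B_2^2$, where
$$
A=x_3^2-\epsilon x_4^2,\quad B_1=x_1^2+\epsilon x_2^2,\quad B_2=\sqrt{-2\epsilon}\,(x_1x_2+\epsilon ix_3x_4).
$$
Take $\epsilon=1$ for $H_1$ and $\epsilon=-1$ for $H_2$. The two generators in \eqref{eqn:H1}, respectively \eqref{eqn:H2}, act by the following signs:
$$
\begin{array}{c|cccc}
&w/x_4^2&A/x_4^2&B_1/x_4^2&B_2/x_4^2\\\hline
H_1&(-,+)&(+,+)&(-,-)&(-,+)\\
H_2&(+,-)&(+,+)&(+,-)&(-,-)
\end{array}
$$
In both cases, we can write $\{B_1,B_2\}=\{B,B'\}$, where $w/x_4^2$ and $B/x_4^2$ have the same character $\psi\ne1$, and $B'/x_4^2$ has a character $\varphi\ne1,\psi$. On $X$,
$$
(w-B)(w+B)=(A+iB')(A-iB').
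$$
We apply Proposition~\ref{prop:norm} to $f=(w-B)/x_4^2$ on $\tilde X$. The exceptional divisors have trivial stabilizers, since $z$ fixes no node. Any other prime divisor along which $f$ has odd order lies in one of the surfaces $A\pm iB'=0$. It does not lie in both, since $A=B'=0$ is a curve on $X$. Elements with $\varphi=-1$ exchange these surfaces, so they do not preserve the divisor. Thus $\Am^3$ contains $c_1(\varphi)c_1(\psi)$, which is nonzero by Example~\ref{exam:q8}.

\medskip
For the converse, let $H\subseteq G$ be a $p$-group with $\Am^3(\tilde X,H)\ne0$. Then $\Sh(H)\ne0$, and $p=2$ since $|\Aut(X)|=2^8\cdot3$.

\medskip\noindent
{\em Step 2: Up to conjugation, $H$ is block diagonal.}
First, $\tau$ is not a square in $\Aut(X)$. Indeed, a matrix in $N$ with square $\pm i$ would exchange two pairs of coordinates, and the product of its entries would be $(\pm i)^2=-1$.

The image of $H$ in $\fS_4$ is cyclic or dihedral. If the kernel were contained in $\langle\tau\rangle$, then Lemma~\ref{lemm:split} and Proposition~\ref{prop:van} would give $\Sh(H)=0$. So the diagonal elements form a nontrivial normal subgroup of the image of $H$ in $\PGL_4$, and this subgroup contains a central involution. After permuting the coordinates, it is the class of $\diag(1,1,-1,-1)$. Thus $H$ contains an element $z'\in\{z,\tau z\}$. Elements of $H$ conjugate the matrix $z$ to a scalar multiple, necessarily $\pm z$, so $z'$ is central in $H$.

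The fixed locus of $z'$ lies in $E_1\cup E_2$. Condition {\bf (A)} implies:
\begin{equation}\label{eqn:A}
\text{commuting elements of $H$ have a common fixed point on $E_1\cup E_2$.}
\end{equation}
In particular, no element of $H$ exchanges $E_1$ and $E_2$, so $H$ is block diagonal.

\medskip\noindent
{\em Step 3: Two translations.}
Put $Q^\circ=Q\setminus\{\pm1\}$. An element $(M_1,M_2)$ multiplies the regular 1-form on $E_j$ by $\det M_j$. So it acts on $E_j$ as a nontrivial translation exactly when $M_j\in Q^\circ$. By \eqref{eqn:A}, no element of $H$ has both blocks in $Q^\circ$.

A finite group of automorphisms of a genus 1 curve without nontrivial translations is cyclic and has a fixed point. As $H$ has no fixed point, it contains elements
$$
g=(q,M),\quad g'=(M',q'),\quad\text{with } q,q'\in Q^\circ.
$$
We choose $g$ with $M=\pm1$ if possible, and $g'$ with $M'=\pm1$ if possible. By \eqref{eqn:A}, $g$ and $g'$ do not commute in $N/\{\pm1\}$. By \eqref{eqn:shape}, all four blocks lie in $P$, where any two elements commute or anticommute. Hence exactly one of the pairs $\{q,M'\}$ and $\{M,q'\}$ anticommutes. Exchanging the two pairs of coordinates if necessary, we assume that it is the first.

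Then $M'$ is neither scalar nor in $Q^\circ$. So $\det M'=-1$, and $M'$ and $q'$ have different shapes. Since $M$ commutes with $q'$ and is not in $Q^\circ$, it equals $\pm1$, $\pm iq'$, or $\pm i$.

\medskip\noindent
{\em Step 4: The three cases.}
Conjugation by $\diag(\lambda,1,\lambda^{-1},1)\in N$, for $\lambda\in\mu_4$, fixes diagonal blocks, and permutes transitively the antidiagonal first blocks of determinant $-1$.
\begin{itemize}
\item $M=\pm1$. By \eqref{eqn:shape}, $q=\pm b$. So $M'$ is antidiagonal and $q'=\pm b$. After conjugation, $M'=\sigma$ and $\langle g,g'\rangle=H_1$.

\item $M=\pm iq'$. By \eqref{eqn:shape}, $q$ and $q'$ have different shapes. So $q$ and $M'$ have the same shape. As they anticommute, they are antidiagonal, and $q'=\pm b$. After conjugation, $M'=iJ$. Then $q=\pm i\sigma$ and $\langle g,g'\rangle=H_2$.

\item $M=\pm i$. By \eqref{eqn:shape}, $q$ is antidiagonal. By the choice of $g$ and $g'$, the only elements of $H$ with both blocks in $Q$ are $1$ and $z$. Suppose that $(M_1,M_2)\in H$ has $\det M_1=\pm i$. Then $M_1\in\diag(1,i)P$, so conjugation by $M_1$ exchanges $\pm J$ and $\pm i\sigma$. The commutator of $(M_1,M_2)$ and $g$ is then $(\pm b,1)$, which is impossible. Therefore, the two determinants embed $H/\langle z\rangle$ into $\{\pm1\}^2$, and $|H|\le8$. Since $g$ is a noncentral involution, $H\simeq\fD_4$. This contradicts $\Sh(H)\neq0$.
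\end{itemize}
Hence $H$ contains a conjugate of $H_1$ or $H_2$.
\end{proof}

\end{document}
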